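# Counting the long-lived resonances of an elastic or acoustic inclusion of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a smooth penetrable inclusion of arbitrary shape in $\mathbb R^n$, for the Lamé system or for acoustics. For every contrast outside a set of Hausdorff dimension zero, we prove that the resonances near the real axis are asymptotically at least as numerous as the eigenfrequencies of the isolated body. In particular, some horizontal strip contains infinitely many resonances, and their counting function has the maximal order $r^n$. For convex inclusions we obtain the exact Weyl law. At high contrast we obtain bounds on the widths that are uniform in frequency.

## 1. Introduction

Let $n\ge2$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set with $C^\infty$ boundary $\Gamma$, outward normal $\nu$ and connected exterior $\Omega_e$. The index $j=1$ refers to the inclusion and $j=0$ to the background. We treat two models, with constant coefficients and $\rho_j,\mu_j>0$.

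- **Elasticity:** $L_j=-\mu_j\Delta-(\lambda_j+\mu_j)\nabla\operatorname{div}$ and $\partial_{\nu,j}u=\lambda_j(\operatorname{div}u)\nu+\mu_j(\nabla u+\nabla u^T)\nu$, with $n\lambda_j+2\mu_j>0$.
- **Acoustics:** $L_j=-\mu_j\Delta$ and $\partial_{\nu,j}=\mu_j\partial_\nu$, on scalar functions.

As in Li–Sini [LS1], the moduli and density of the inclusion are divided by a contrast $\tau>0$. The transmission problem is
$$
(L_1-\rho_1z^2)u=0\ \text{in }\Omega,\quad (L_0-\rho_0z^2)u=0\ \text{in }\Omega_e,\quad u^-=u^+,\quad \partial_{\nu,1}u^-=\tau\,\partial_{\nu,0}u^+ .
$$
Let $H_\tau$ be the self-adjoint operator acting as $\rho_j^{-1}L_j$ with these interface conditions. The resolvent $R_\tau(z)=(H_\tau-z^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\operatorname{Im}z>0$ across $(0,\infty)$. Its poles are the *resonances*. The multiplicity of a pole is the dimension of the span of the ranges of the coefficients of its singular part [DZ].

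Counting resonances with multiplicity, put
$$
N_\tau(r;M)=\#\{1\le\operatorname{Re}z\le r,\ |\operatorname{Im}z|\le M\},\qquad
N_\tau^\alpha(r)=\#\{1\le \operatorname{Re}z\le r,\ |\operatorname{Im}z|\le(\operatorname{Re}z)^\alpha\}.
$$
Let $w_j=(2\pi)^{-n}|B^n|\sum c^{-n}$, where $B^n$ is the unit ball and the sum is over the wave speeds of medium $j$. The shear speed is counted $n-1$ times. Set $W=w_1|\Omega|$. By Weyl's law, the isolated body has $(W+o(1))r^n$ Neumann eigenfrequencies in $[0,r]$.

**Theorem 1 (arbitrary shape).** There is a set $\mathcal X\subset(0,\infty)$ of Hausdorff dimension zero such that, for every $\tau\notin\mathcal X$:

(a) $\displaystyle\lim_{M\to\infty}\limsup_{r\to\infty}r^{-n}N_\tau(r;M)\ge W$;

(b) $\displaystyle\liminf_{r\to\infty}r^{-n}N^\alpha_\tau(r)\ge W$ for every $\alpha\in(0,1)$.

For $\omega\in\mathbb S^{n-1}$, let $\Omega_\omega$ be the union of all segments parallel to $\omega$ with endpoints in $\overline\Omega$. Let $\mathcal V(\Omega)$ be the mean of $|\Omega_\omega|$ over $\omega$. It is at most the volume of the convex hull.

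**Theorem 2 (upper bound and Weyl law).** For every $\tau>0$ and $\alpha\in(0,1)$,
$$\limsup_{r\to\infty}r^{-n}N_\tau^\alpha(r)\le W+w_0\big(\mathcal V(\Omega)-|\Omega|\big).$$
Hence, if $\Omega$ is convex and $\tau\notin\mathcal X$, then $N_\tau^\alpha(r)\sim Wr^n$.

Let $H_D$ be the Dirichlet realization of $\rho_0^{-1}L_0$ in $\Omega_e$. The usual nontrapping estimate is
$$\|\chi(H_D-z^2)^{-1}\chi\|\le C_\chi/|z|\qquad(\operatorname{Re}z\ge1,\ \operatorname{Im}z>0,\ \chi\in C_c^\infty(\mathbb R^n)).\tag{NT}$$
It holds for nontrapping acoustic obstacles [DZ]. It also follows from uniform exponential decay of local energy; for elasticity see [Y]. Put $\varrho(\tau)=\tau$ if (NT) holds, and $\varrho(\tau)=\sqrt\tau$ otherwise.

**Theorem 3 (widths, uniformly in frequency and contrast).** Given $\varepsilon,\tau_1>0$, there are $K$ and $r_0$ such that, for all $r\ge r_0$ and $0<t\le\tau_1$,
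$$N_\tau\big(r;K\varrho(\tau)\big)\ge(1-\varepsilon)Wr^n$$
for all $\tau\in(0,t]$ outside a set of measure at most $\varepsilon t$. This set may depend on $r$ and $t$.

### Previous results

Li and Sini [LS1, LS2] fix a bounded frequency window and let $\tau\to0$. They find resonances of width of order $\tau$ near each nonzero Neumann eigenfrequency. The admissible $\tau$ depends on the window, so for a given material this yields finitely many resonances.

At fixed contrast, the high-frequency counting theory concerns scalar waves and strictly convex bodies. Popov and Vodev [PV] constructed whispering-gallery resonances. Cardoso, Popov and Vodev [CPV] proved a Weyl law in a strip, for a restricted range of parameters. Galkowski [G] located the band of resonances. Balls are treated in [S2] and, for Maxwell's equations, in [Wa]. For a traction-free elastic cavity of arbitrary shape, Rayleigh waves give a lower bound of order $r^{n-1}$ [SV, S1]. Scalar upper bounds in terms of the convex hull go back to Sjöstrand and Zworski [SZ].

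To my knowledge, Theorem 1 is the first lower bound of order $r^n$ for inclusions of general shape, even in acoustics. It also proves, at generic contrast, the analogue for penetrable bodies of Ikawa's modified Lax–Phillips conjecture [I], which predicts infinitely many resonances in a strip whenever rays are trapped. Theorem 2 appears to be the first Weyl law for elastic transmission resonances. Theorem 3 extends the order-$\tau$ upper bound on widths in [LS1] to unbounded frequencies, in a counting sense and under (NT).

Unlike [CPV], we allow an exceptional set of contrasts, and in fixed strips at fixed $\tau$ we obtain only a limsup. The set $\mathcal X$ cannot always be empty, since identical media with $\tau=1$ have no resonances. I do not know whether this is the only exception.

### Method

Subharmonicity in a coupling parameter was introduced into resonance counting by Christiansen [C]. It was developed for generic potentials in [DV, DN, Cu], where the reference problem is a radial one. Here the reference problem is the decoupled one, $\tau=0$, which has $(W+o(1))r^n$ real eigenfrequencies for every shape.

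The difficulty is that $\tau$ changes the principal part of the problem. Isotropy confines the resulting singularities to finitely many values of $\tau$. We construct a determinant whose logarithm at depth $M$ is at most $r^{n-1}(CM+C(\tau))$ on average, with $C(\tau)$ growing polynomially at these singularities. A quantitative Liouville theorem then transfers the count from $\tau=0$ to almost every $\tau$.

## 2. Boundary operators

Write $d=n-1$ and $z=x+iy$. Fix $a\in(0,\frac14)$, $\beta\in(0,1)$ and $\tau_1>0$. For large $r$ put
$$\mathcal R=\{ar\le x\le3r,\ -r^\beta\le y\le2r\},\qquad \zeta=1+z^2/r^2,\qquad z_*=(1+i)r .$$
Integrals in $x$ are over $[ar,3r]$. Constants are independent of $r$ and $z$.

Let $s_j(X)$ be the singular values of $X$, let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert–Schmidt norms, and set $\ell(X)=\sum_j\log(1+s_j(X))$. We use the inequalities of Weyl, Rotfel'd and Horn [Si, SS]:
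$$\log|\det(I+X)|\le\ell(X)\le\|X\|_1,\qquad \ell(X+Y)\le\ell(X)+\ell(Y),$$
$$\ell(XY)\le\sum_j\log\big(1+s_j(X)s_j(Y)\big).$$
Also $\ell(tX)\le t\ell(X)$ for $t\ge1$. If $t\ge\max(1,\|A\|)$, then $s_j(A+X)\le t(1+s_j(X))$, so
$$\ell((A+X)Y)\le\ell(X)+\ell(tY).\tag{1}$$

Give $H^s(\Gamma)$ the norm $\|(r^2-\Delta_\Gamma)^{s/2}f\|$ and call it $H^s_r$. On a domain, the $H_r^k$ norm is $\sum_{j\le k}r^{k-j}\|\nabla^ju\|$. Unless stated otherwise, boundary operators act between the spaces $H_r^{\pm1/2}$. We identify these with $L^2(\Gamma)$ through $(r^2-\Delta_\Gamma)^{\pm1/4}$.

An $r$-dependent operator belongs to $\mathcal I_k$ if
$$s_j(X)\le C(1+j/r^d)^{-k/d}.$$
These classes are vector spaces and $\mathcal I_k\mathcal I_l\subset\mathcal I_{k+l}$. Members of $\mathcal I_n$ have trace norm $O(r^d)$. By Weyl's law on $\Gamma$, $r^k$ times the embedding $H_r^{s+k}\to H_r^s$ is in $\mathcal I_k$.

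For nonreal $z$ we define five operators, always using square-integrable solutions:

- $\Lambda_0(z)$ and $\Lambda_1(z)$ are the Dirichlet-to-Neumann maps $u|_\Gamma\mapsto\partial_{\nu,j}u$ of the two media in $\Omega$;
- $\Lambda_e(z)$ is the exterior map $u|_\Gamma\mapsto-\partial_{\nu,0}u$;
- $V(z)=\Lambda_1(z)^{-1}$;
- $S(z)=\gamma(L_0-\rho_0z^2)^{-1}\gamma^*$ is the single layer operator, where $\gamma$ is the trace on $\Gamma$.

The jump relation gives $S^{-1}=\Lambda_0+\Lambda_e$. By Korn's inequality and the trace theorem, the three maps $\Lambda_\bullet(ir)$ are uniformly bounded and coercive. The same holds for $e^{i\pi/4}\Lambda_\bullet(z_*)$.

**Lemma 4.** Each of the five operators has the form $T=T^0+T^1$. Here $T^0(z)-T(ir)$ is a polynomial in $\zeta$ of fixed degree, without constant term and with coefficients in $\mathcal I_2$. The remainder is $T^1=\pm\zeta^{2n+1}(r/z)X(z)$, where $X$ is holomorphic off $\mathbb R$. Moreover:

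(a) $\|X\|+r^{-d}\|X\|_1\le Cr/|y|$ for $ar\le|z|\le4r$.

(b) $\operatorname{Im}X\ge0$ for $y>0$. For $0<y\le2r$ and $t>0$,
$$\int\log\det(I+t^2X^*X)\,dx\le2\int\log|\det(I-itX)|\,dx\le Cr^n\min(t,\sqrt t).$$

(c) If $Z$ is a remainder $T^1$ or a product of two remainders, then $\int\ell(tZ)\,dx\le Cr^n\sqrt t$ for $0<|y|\le2r$ and $t>0$.

*Proof.* Let $H\ge0$ be the relevant realization of $\rho_j^{-1}L_j$ in $L^2(\rho_j)$: Dirichlet for the maps $\Lambda_\bullet$, Neumann for $V$, and on $\mathbb R^n$ for $S$. Put $R=r^2(H+r^2)^{-1}$. Let $Y$ be $r$ times the operator sending the boundary datum to the solution at frequency $ir$. Green's formula and the resolvent identity give
$$T(z)=T(ir)\pm\zeta\,Y^*(I-\zeta R)^{-1}Y,\qquad (I-\zeta R)^{-1}=\frac{H+r^2}{H-z^2}.$$
Up to sign, $Y^*$ is $r(H+r^2)^{-1}$ followed by the traction or the trace. By elliptic regularity, $(H+r^2)^{-1}:H^k_r\to H_r^{k+2}$ is uniformly bounded. So $Y^*R^k$ has norm $O(r^{2k+1})$ into a boundary space with $2k+1$ extra derivatives. Hence $Y^*R^k\in\mathcal I_{2k+1}$.

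Use the first $2n$ terms of the geometric series for $(I-\zeta R)^{-1}$ to define $T^0$. The remainder has the stated form, with
$$X(z)=\frac zr\,Y_n^*\,\frac{H+r^2}{H-z^2}\,Y_n,\qquad Y_n=R^nY\in\mathcal I_n .$$
The spectral theorem gives (a). It also gives $\operatorname{Im}X\ge0$, because $2z/(\lambda^2-z^2)=(\lambda-z)^{-1}+(-\lambda-z)^{-1}$. Therefore
$$(I-itX)^*(I-itX)\ge I+t^2X^*X.\tag{2}$$
Thus $h=\log|\det(I-itX)|$ is a nonnegative harmonic function in $y>0$. The Poisson inequality and Harnack's inequality give
$$\int h(x+iy)\,dx\le Cr\,h(iy+ir)\le Cr\,h(ir)=Cr\log\det(I+tY_n^*Y_n).$$
Now (b) follows from $\log(1+ts^2)\le\min(ts^2,\sqrt t\,s)$.

For (c) we may assume $y>0$, since $T^1(\bar z)=T^1(z)^*$. For one remainder, combine (b) with
$$\log(1+s)\le3\sum_{k\ge0}2^{-k}\log(1+4^ks^2).$$
For a product, use (b), Horn's inequality and $2\log(1+tss')\le\log(1+ts^2)+\log(1+ts'^2)$. ∎

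The operator $B_r=\Lambda_1(ir)^{-1}\Lambda_e(ir)$ is self-adjoint for the inner product $\langle\Lambda_1(ir)\cdot,\cdot\rangle$, which is uniformly equivalent to that of $H_r^{1/2}$.

**Lemma 5.** There are distinct numbers $b_1,\dots,b_m>0$, independent of $r$, and complementary spectral projections $\Pi_i$ of $B_r$ such that $B_r-\sum b_i\Pi_i\in\mathcal I_1$.

*Proof.* The maps $\Lambda_1(i)$ and $\Lambda_e(i)$ are classical pseudodifferential operators of order one. Their principal symbols are the static Dirichlet-to-Neumann matrices of half-spaces. These are positive Hermitian, homogeneous in $\xi$, and depend only on $(\nu,\xi)$.

By isotropy they are $O(n)$-equivariant, and $O(n)$ acts transitively on orthonormal pairs. So the principal symbol of $B_1$ is diagonalizable with constant positive eigenvalues $b_1,\dots,b_m$. With $q(b)=\prod(b-b_i)$, the operator $q(B_1)$ has order $-1$.

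Work first in the fixed norms $H_1^{\pm1/2}$. Then $s_j(q(B_1))\le Cj^{-1/d}$. If $Y$ denotes the operator of Lemma 4 at $r=1$, Dirichlet's principle gives
$$0\le\Lambda_\bullet(ir)-\Lambda_\bullet(i)\le r^2Y^*Y .$$
In particular $\Lambda_1(ir)^{-1}$ is uniformly bounded. From
$$B_r-B_1=\Lambda_1(ir)^{-1}\big[\Lambda_e(ir)-\Lambda_e(i)-(\Lambda_1(ir)-\Lambda_1(i))B_1\big]$$
we get $s_j(B_r-B_1)\le C(r^d/j)^{2/d}$. Expanding the polynomial gives $s_j(q(B_r))\le C(r^d/j)^{1/d}$ for $j\ge r^d$.

The norms $H_1^{1/2}$ and $H_r^{1/2}$ are uniformly equivalent on the spectral subspace $-\Delta_\Gamma\ge r^2$, which has codimension $O(r^d)$. So the same bound holds in $H_r^{1/2}$ for $j\ge Cr^d$. In that norm $B_r$ is uniformly bounded, so $q(B_r)\in\mathcal I_1$.

Finally, round each spectral value $b$ of $B_r$ to a nearest $b_i$, and use $\min_i|b-b_i|\le C|q(b)|$. ∎

Put
$$\Sigma=\{-1/b_1,\dots,-1/b_m\},\qquad g(\tau)=\frac{\tau^{m+1}}{\prod_i(1+b_i\tau)},\qquad\langle\tau\rangle=1+|g(\tau)|.$$
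Then $|\tau|+\sum_i|1+b_i\tau|^{-1}\le C\langle\tau\rangle$.

## 3. Crossing the real axis

Let $\widetilde S$ be the continuation of $S$ from $y>0$ across $(0,\infty)$, and write $\widetilde S=S+E$. Then $E=0$ for $y>0$. For $y<0$, Stone's formula and analytic continuation show that $E$ has kernel
$$\sum_c\frac{i\,z^{n-2}}{2(2\pi)^d\rho_0c^n}\int_{\mathbb S^d}\pi_c(\omega)\,e^{iz\,\omega\cdot(\mathbf x-\mathbf x')/c}\,d\omega .\tag{3}$$
The sum is over the distinct exterior speeds. The polarization projection $\pi_c(\omega)$ is $\omega\omega^T$ or $I-\omega\omega^T$ in elasticity, and $1$ in acoustics.

The family $\widetilde S-S^0$ is holomorphic in trace norm across the real axis. Indeed, its convolution kernel is the continued fundamental solution minus a Taylor polynomial in $\zeta$. Applying $H-z^2$ to this kernel gives a multiple of $R^{2n+1}\delta_0$. By elliptic regularity the kernel is $C^{3n}$, holomorphically in $z$.

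**Lemma 6.** Let $z=x-iM\in\mathcal R$ with $M>0$.

(a) $\ell(tE)\le Cr^d(M+t)$ for all $t\ge1$.

(b) For fixed $t$ and $M=r^\beta$, uniformly in $x$,
$$\ell(tE)\le2\pi nw_0\big(\mathcal V(\Omega)+o(1)\big)x^dM .$$

*Proof.* Fix a small $\delta>0$. A *cell* with centre $\theta\in\mathbb S^d$ is the image of a centred open cube $Q\subset\theta^\perp$, of side at most $\delta$, under $\omega(\eta)=\eta+\sqrt{1-|\eta|^2}\,\theta$. By Vitali's theorem, finitely many cells of total area at most $|\mathbb S^d|+\delta$ cover the sphere. Fix $\beta'\in(\beta,1)$, and take a subordinate partition of unity by squares of functions of Gevrey order $1/\beta'$.

On each cell, write $\pi_c$ as a sum of $\operatorname{rank}\pi_c$ matrices $ee^T$ with $e$ real analytic. Consider one cell, one speed $c$ and one $e$, and put $\kappa=x/c$. By Parseval's identity, the corresponding part of the integral in (3) is
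$$|Q|^{-1}\sum_\xi u_\xi^+(\mathbf x)\,u_\xi^-(\mathbf x')^T,\qquad 
u_\xi^\pm(\mathbf x)=\int_Q\chi(\eta)e(\eta)\,e^{\pm i(z\,\omega(\eta)\cdot\mathbf x/c-\xi\cdot\eta)}\,d\eta .$$
Here $\chi$ is a Gevrey cutoff that includes the square root of the Jacobian, and $\xi$ runs over the dual lattice, of density $|Q|/(2\pi)^d$.

Let $\mathbf x^\perp$ be the projection of $\mathbf x$ on $\theta^\perp$. On $\overline\Omega$ we have $\nabla_\eta(\omega\cdot\mathbf x)=\mathbf x^\perp+O(\delta)$. For a large $C_0$ independent of $\delta$, put
$$O_\xi=\{\mathbf x\in\overline\Omega:|\mathbf x^\perp-\xi/\kappa|\le C_0\delta\}.$$
For $\mathbf x\in\overline\Omega\setminus O_\xi$, the phases $(\kappa\,\omega\cdot\mathbf x-\xi\cdot\eta)/(\kappa+|\xi|)$ are uniformly real analytic, with gradient bounded below. Taking the phase as a coordinate turns the integral into the Fourier transform of a compactly supported function with Gevrey norm at most $Ce^{CM}$. Since $M\le r^\beta$, this gives
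$$|u_\xi^\pm|+|\nabla u_\xi^\pm|\le C_\delta\,e^{-(r+|\xi|)^{\beta'}/C_\delta}\quad\text{on }\overline\Omega\setminus O_\xi.\tag{4}$$
Only $O(|Q|r^d)$ of the sets $O_\xi$ are nonempty. Hence $E$ is an operator of rank $O(r^d)$ plus one of trace norm $O(1)$.

The plane waves in (3) have $H_r^{1/2}$ norm at most $Cr^{1/2}e^{CM}$, so $\|E\|_1\le Cr^de^{CM}$. Concavity of the logarithm now gives $\ell(tE)\le Cr^d\log(1+Cte^{CM})+Ct$. This proves (a).

For (b), let $h_\xi$ be the oscillation of $\theta\cdot\mathbf x$ on a nonempty $O_\xi$. On $O_\xi$,
$$|u_\xi^\pm|+r^{-1}|\nabla u_\xi^\pm|\le C_\delta\, e^{(\pm\theta\cdot\mathbf x+C\delta)M/c}.$$
With (4), this shows that $\ell$ of the corresponding rank-one term of $tE$ is at most $(h_\xi+C\delta)M/c+O_\delta(\log r)$.

Write $\Omega^s$ for the $s$-neighbourhood of $\Omega$. Any line parallel to $\theta$ and within $O_\delta(1/r)$ of $\xi/\kappa$ meets $(\Omega^{2C_0\delta})_\theta$ in length at least $h_\xi$. Therefore, for large $r$,
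$$\sum_\xi h_\xi\le\Big(\frac\kappa{2\pi}\Big)^d|Q|\,\big|(\Omega^{2C_0\delta})_\theta\big|\le\Big(\frac\kappa{2\pi}\Big)^d\int_{\rm cell}\big|(\Omega^{C\delta})_\omega\big|\,d\omega .$$
Sum over cells and polarizations, using subadditivity of $\ell$ and $|\mathbb S^d|=n|B^n|$. We get
$$\ell(tE)\le2\pi nw_0\big(\mathcal V(\Omega^{C\delta})+C\delta\big)x^dM+O_\delta(r^d\log r),$$
with $C$ independent of $\delta$. By compactness, $(\Omega^s)_\omega$ decreases to $\Omega_\omega$ as $s\downarrow0$. Let $r\to\infty$ and then $\delta\to0$. ∎

## 4. The determinant

Define, on $H_r^{-1/2}$,
$$A(z,\tau)=(\Lambda_1-\tau\Lambda_0)\widetilde S+\tau I,\qquad A^0(z,\tau)=(\Lambda^0_1-\tau\Lambda^0_0)S^0+\tau I .$$
For $y>0$ we have $A=(\Lambda_1+\tau\Lambda_e)S$. Put $\mathcal J=[0,\tau_1]\cup\{|\tau|\le\tau_0\}$. We choose $\tau_0\in(0,\frac12)$ so small that $\mathcal J\cap\Sigma=\emptyset$ and $A(z_*,\tau)^{-1}$ is uniformly bounded for $\tau\in\mathcal J$.

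Set
$$G_0(\tau)=S(ir)^{-1}\sum_i(1+b_i\tau)^{-1}\Pi_i\,\Lambda_1(ir)^{-1}.$$
By Lemmas 4 and 5, $G_0A^0=I+\sum_kc_k(\zeta,\tau)K_k$. The sum is finite and $K_k\in\mathcal I_1$. The scalars $c_k$ are independent of $r$, polynomial in $\zeta$, and rational in $\tau$ with finite poles only in $\Sigma$.

Removing the largest singular values, write $K_k=K_k'+K_k''$ with $\operatorname{rank}K_k''\le Cr^d$. Put $K'=\sum c_kK_k'$ and $K''=\sum c_kK_k''$. If $C$ is large enough, then $\|K'\|\le\frac12$ for $|z|\le4r$ and $\tau\in\mathcal J$. Define
$$G=\sum_{k<n}(-K')^kG_0,\qquad\text{so that}\qquad GA^0=I-(-K')^n+\sum_{k<n}(-K')^kK''.$$
For $|z|\le4r$ and $\tau\in\mathcal J$, the operator $G$ has a uniformly bounded inverse. For $|z|\le 4r$, all $\tau\notin\Sigma$ and some fixed $p$,
$$(1+|\tau|)\|G\|+r^{-d}\|GA^0-I\|_1\le C\langle\tau\rangle^p.\tag{5}$$

Our determinant is
$$F(z,\tau)=\det\big(G(z,\tau)A(z,\tau)\big).$$
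It is meromorphic in $z\in\mathcal R$, and jointly holomorphic for $z\notin\mathbb R$, $\tau\notin\Sigma$.

Let $m_j(x)$ be the multiplicity of $x$ as a Dirichlet eigenfrequency of medium $j$ in $\Omega$. Let $m_N(x)$ be its multiplicity as a Neumann eigenfrequency of medium 1.

**Lemma 7.** For $0\le\tau\le\tau_1$, the order of $F(\cdot,\tau)$ at $z\in\mathcal R$ is as follows.

| | $y>0$ | $y=0$ | $y<0$ |
|---|---|---|---|
| $\tau>0$ | $0$ | $m_0-m_1$ | resonance multiplicity |
| $\tau=0$ | $0$ | $m_0-m_1+m_N$ | $\ge0$ |

For every $\tau\in\mathcal J$, the function $F(\cdot,\tau)$ has $O(r^n)$ poles in $\mathcal R$, all real.

*Proof.* We use the Gohberg–Sigal index $\operatorname{ind}T=(2\pi i)^{-1}\operatorname{tr}\oint T'T^{-1}$ of a finitely meromorphic Fredholm family at a point [GS; DZ, Appendix C]. It is additive under products. It equals the order of $\det T$ when $T-I$ is of trace class. For holomorphic $T$, the local diagonal factorization shows that it is the dimension of the space of singular parts of $T^{-1}f$, with $f$ holomorphic.

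Since $G$ is invertible, $\operatorname{ord}F=\operatorname{ind}A$. For $y>0$ and $\tau\ge0$, coercivity shows that $A$ is invertible.

*Real points.* The exterior Dirichlet problem is well posed at real frequencies, so $\Lambda_e$ continues holomorphically from $y>0$ to a neighbourhood of $(0,\infty)$. Using this continuation, let $\mathfrak b(z):H^1(\Omega)\to H^1(\Omega)^*$ be the Neumann form of $L_1-\rho_1z^2$ plus $\tau\gamma^*\Lambda_e\gamma$.

Split $H^1(\Omega)\simeq H_0^1(\Omega)\oplus H^{1/2}(\Gamma)$. The Dirichlet block of $\mathfrak b$ has index $m_1$, and its Schur complement is $\Lambda_1+\tau\Lambda_e$. Hence
$$\operatorname{ind}(\Lambda_1+\tau\Lambda_e)=\operatorname{ind}\mathfrak b-m_1 .$$
For $\tau\in\mathcal J$, the family $\mathfrak b$ is a holomorphic compact perturbation of the invertible operator $\mathfrak b(z_*)$. So $\operatorname{ind}\mathfrak b\ge0$. This index is $m_N$ if $\tau=0$. It is $0$ if $\tau>0$, by Rellich's lemma and unique continuation.

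The case of identical media with $\tau=1$ gives $\operatorname{ind}\widetilde S=m_0$. Thus $\operatorname{ind}A=\operatorname{ind}\mathfrak b-m_1+m_0$. Weyl's law now bounds the number of poles.

*A point $z_0$ with $\operatorname{Im}z_0<0$, for $\tau>0$.* Let $\mathcal P(z)\phi$ be the outgoing single layer potential of $\phi$ in $\Omega_e$, extended to $\Omega$ as the solution for medium 1 with the same trace. The jump relation says that $A\phi$ is the traction mismatch $\partial_{\nu,1}u^--\tau\partial_{\nu,0}u^+$ of $u=\mathcal P\phi$.

The map $\mathcal P(z_0)$ is injective. Indeed, a single layer potential that vanishes outside also vanishes inside, because $z_0^2$ is not a Dirichlet eigenvalue. Its density is then zero.

For $f\in L^2_{\rm comp}$, let $v(z)$ be the free outgoing solution with source $1_{\Omega_e}f$ in $\Omega_e$. Extend it to $\Omega$ as the solution with source $f$ and the same trace. Let $\mathcal Q(z)f$ be its traction mismatch. Then
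$$R_\tau(z)f=v(z)-\mathcal P(z)A(z,\tau)^{-1}\mathcal Q(z)f,$$
and $v,\mathcal P,\mathcal Q$ are holomorphic near $z_0$. The range of $\mathcal Q(z_0)$ is dense, since it contains the tractions of all functions in $H^2\cap H_0^1(\Omega)$.

Now let $f$ range over polynomials in $s=z^2-z_0^2$ with coefficients in $L^2_{\rm comp}$. The finite jets of $\mathcal Qf$ are dense among all jets. So the singular parts of $A^{-1}\mathcal Qf$ fill the whole space of singular parts of dimension $\operatorname{ind}A$. By injectivity of $\mathcal P(z_0)$, the singular parts $\sum_{k\ge1}u_ks^{-k}$ of $R_\tau f$ form a space of the same dimension.

The equation gives $u_{k+1}=(H_\tau-z_0^2)u_k$, so $u_1$ determines the singular part. Finally, $u_1$ ranges over exactly the span that defines the multiplicity. ∎

Write $y_-=\max(-y,0)$.

**Lemma 8.** For $-r^\beta\le y\le2r$, $y\neq0$, and $\tau\notin\Sigma$,
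$$\int\Big(\log|F|-\ell\big(C\langle\tau\rangle^pE\big)\Big)_+dx\le C\langle\tau\rangle^pr^n,\qquad \int\log^+|F|\,dx\le Cr^n\big(y_-+\langle\tau\rangle^p\big).\tag{6}$$
If also $\tau\in\mathcal J$ and $y\le r/2$, then
$$\int_{2ar}^{2r}\big|\log|F(x+iy,\tau)|\big|\,dx\le Cr^n(1+y_-).\tag{7}$$

*Proof.* Write
$$GA-I=(GA^0-I)+G\big[(\Lambda_1-\tau\Lambda_0)S-(\Lambda^0_1-\tau\Lambda^0_0)S^0\big]+G(\Lambda_1-\tau\Lambda_0)E .$$
We estimate $\ell$ of each term. For the first use (5), and for the second use Lemma 4(c). By (1), the third contributes at most
$$\ell\big(G(\Lambda_1^1-\tau\Lambda_0^1)\big)+\ell\big(C\langle\tau\rangle^pE\big).$$
Lemmas 4(c) and 6(a) now give (6).

For $\tau\in\mathcal J$, at $z_*$ we have $\|GA-I\|_1\le Cr^d$ and $\|(GA)^{-1}\|\le C$. Bounding the determinant of the inverse gives $\log|F(z_*,\tau)|\ge-Cr^d$.

By (6) and Fubini's theorem, there are $x_1\in[ar,\frac32ar]$ and $x_2\in[\frac52r,3r]$ such that the integral of $\log^+|F|$ over the boundary of $[x_1,x_2]\times[y,2r]$ is at most $Cr^n(1+y_-)$.

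Apply the Poisson–Jensen formula to this rectangle at $z_*$. The density of harmonic measure is at most $C/r$ everywhere, and at least $1/(Cr)$ on $[2ar,2r]+iy$. By comparison with a half-plane, the Green function at a real pole is at most $Cy_-/r$. So the poles contribute at most $Cr^dy_-$, and the zeros have the favourable sign. This proves (7). ∎

Fix $\varphi\in C_c^\infty((2a,2))$ with $0\le\varphi\le1$. Let $k(s)$ equal $1+s$ on $[-1,1]$, $4-2s$ on $[1,2]$, and $0$ elsewhere. Then $k''=\delta_{-1}-3\delta_1+2\delta_2$. Put
$$\psi_M(z)=\varphi(x/r)\,k(y/M),\qquad \Phi_y(\tau)=r^{-n}\int\varphi(x/r)\log|F(x+iy,\tau)|\,dx .$$
Pair $\Delta\log|F|=2\pi\sum_z(\operatorname{ord}_zF)\,\delta_z$ with $\psi_M$, and bound the term containing $\varphi''$ by (7). For $\tau\in\mathcal J$ and $0<M\le r^\beta$ we get
$$r^{-n}\sum_z\psi_M(z)\operatorname{ord}_zF(\cdot,\tau)=\frac{\Phi_{-M}(\tau)-3\Phi_M(\tau)+2\Phi_{2M}(\tau)}{2\pi M}+O(r^{2\beta-2}).\tag{8}$$

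**Proof of the upper bound in Theorem 2.** Take $\tau_1\ge\tau$, $\beta\in(\alpha,1)$, $M=r^\beta$, and $\varphi=1$ on $[\frac12,1]$. Put $I_\varphi=n\int_0^\infty\varphi(s)s^d\,ds$.

By (7), $\Phi_M$ and $\Phi_{2M}$ are bounded. By (6) and Lemma 6(b), the right side of (8) is therefore at most $w_0\mathcal V(\Omega)I_\varphi+o(1)$.

On the left side, real points contribute $(w_0-w_1)|\Omega|I_\varphi+o(1)$. All resonances have nonnegative weight. Those with $r/2\le x\le r$ and $|y|\le x^\alpha$ have weight $1-o(1)$. Their number is thus at most
$$\big(W+w_0(\mathcal V(\Omega)-|\Omega|)+o(1)\big)I_\varphi\, r^n.$$
Let $I_\varphi\downarrow1-2^{-n}$ and sum over dyadic intervals. ∎

## 5. The lower bound

Call $P$ a *potential* if $P(\tau)=\int\log^+|\tau-s|^{-1}\,d\sigma(s)$ for a positive measure $\sigma$ on $\mathbb C$ of mass at most one. Put $U_\Theta=\{|g|<\Theta\}$.

**Lemma 9 (quantitative Liouville theorem).** Let $J\subset\mathbb C\setminus\Sigma$ be compact. There are $C$ and $\Theta_0$ with the following property. Suppose that $\Theta\ge\Theta_0$, that $u$ is subharmonic near $\overline{U_\Theta}$, that $u(0)=0$, and that $u\le L$ on $\overline{U_\Theta}$, where $L>0$. Then, for some potential $P$,
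$$u\ge-\frac{CL}{\log\Theta}\,(1+P)\quad\text{on }J .$$
This also holds for $\Sigma=\emptyset$ and $g(\tau)=\tau$.

*Proof.* The sets $U_\Theta$ are relatively compact in $\mathbb C\setminus\Sigma$ and exhaust it. They are connected, because each component contains a zero of $g$.

Let $u_1=\max_{\overline{U_1}}u\ge0$ and $v=(u-u_1)L^{-1}\log\Theta$. The maximum principle on $\{1<|g|<\Theta\}$ gives $v\le\log^+|g|$. Also $\max_{\overline{U_1}}v=0$.

Fix $\Theta_0>1$ with $J\subset U_{\Theta_0}$. By the compactness theorem for subharmonic functions [H, Theorem 4.1.9], all such $v$ lie in a bounded subset of $L^1_{\rm loc}(U_{\Theta_0})$. So, in the Riesz decomposition of $v$ near $J$, the mass and the harmonic part are uniformly bounded. Hence $v\ge-C(1+P)$ on $J$. Finally, $u\ge Lv/\log\Theta$. ∎

From now on $\beta=\frac12$. Given $\varepsilon>0$, choose $a$ and $\varphi$ with $\operatorname{supp}\varphi\subset(2a,1)$ and $I_\varphi>1-\varepsilon$. The functions
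$$u_y(\tau)=\Phi_y(\tau)-\Phi_y(0)$$
are subharmonic on $\mathbb C\setminus\Sigma$ and vanish at $0$.

Subtract (8) at $0$ from (8) at $\tau$. By Lemma 7 and the Neumann Weyl law, for large $r$, $0<M\le\sqrt r$ and $0<\tau\le\tau_1$,
$$r^{-n}N_\tau(r;M)\ge(1-\varepsilon)W+\frac{u_{-M}(\tau)-3u_M(\tau)+2u_{2M}(\tau)}{2\pi M}-\frac Cr.\tag{9}$$
This remains true if only resonances with $\operatorname{Re}z\ge2ar$ are counted.

**Proof of Theorem 1.** Let $M$ be large. By (7), $u_M$ and $u_{2M}$ are bounded on $[0,\tau_1]$. By (6), and by (7) at $\tau=0$,
$$u_{-M}(\tau)\le C\big(M+\langle\tau\rangle^p\big)\qquad(\tau\notin\Sigma).$$
Apply Lemma 9 with $\Theta=M^{1/p}$ and $L=CM$. For large $r$ and $M_0\le M\le\sqrt r$ we obtain potentials $P_{r,M}$ such that
$$r^{-n}N_\tau(r;M)\ge(1-\varepsilon)W-C\,\frac{1+P_{r,M}(\tau)}{\log M}\qquad(0<\tau\le\tau_1).\tag{10}$$

By Frostman's lemma, a Borel set of positive Hausdorff dimension carries a probability measure $\mathfrak m$ for which discs of radius $\delta$ have mass at most $C\delta^{2s}$, for some $s>0$. For any such measure, Jensen's inequality gives
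$$\int e^{sP}\,d\mathfrak m\le C_{\mathfrak m}\quad\text{for all potentials }P.\tag{11}$$

(a) Let $r$ and $M$ run through the integers. By (11) and Fatou's lemma,
$$\liminf_{M\to\infty}\ \liminf_{r\to\infty}P_{r,M}(\tau)<\infty$$
holds $\mathfrak m$-almost everywhere, for every such $\mathfrak m$. So it holds outside a Borel set of dimension zero. Wherever it holds, (10) and monotonicity in $M$ give (a), with $(1-\varepsilon)W$ in place of $W$.

(b) Put $r_k=e^{\sqrt k}$ and $M_k=r_k^{\alpha/2}$. For each $\eta>0$, (11) gives
$$\mathfrak m\{P_{r_k,M_k}>\eta\log M_k\}\le C_{\mathfrak m}M_k^{-s\eta},$$
which is summable. By the Borel–Cantelli lemma, $P_{r_k,M_k}/\log M_k\to0$ outside a set of dimension zero.

The resonances needed in (10) have real part at least $2ar_k$, and $M_k\le(2ar_k)^\alpha$ for large $k$. So they are counted by $N_\tau^\alpha(r_k)$. Since $r_{k+1}/r_k\to1$, we obtain (b) with $(1-\varepsilon)W$ in place of $W$.

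Let $\mathcal X$ be the union of these exceptional sets over rational $\varepsilon$, $\alpha$ and $\tau_1$. ∎

For convex $\Omega$ we have $\mathcal V(\Omega)=|\Omega|$. So Theorem 1(b) also completes the proof of Theorem 2.

## 6. High contrast

**Lemma 10.** Under (NT), $\|\Lambda_e(z)\|\le C$ on $\mathcal R\cap\{y>0\}$.

*Proof.* We follow the scalar argument of [BSW]. Let $u$ be the exterior solution with smooth boundary value $f$. Apply Rellich's identity with a compactly supported vector field equal to $\nu$ on $\Gamma$. By strong ellipticity, for a bounded exterior neighbourhood $O$ of $\Gamma$,
$$\|\Lambda_ef\|_{L^2}^2\le C\|f\|_{H^1_r}^2+C(1+y)\|u\|_{H_r^1(O)}^2 .\tag{12}$$
Multiplying Green's identity by $\bar z$ and taking imaginary parts gives
$$y\|u\|^2_{H_r^1(\Omega_e)}\le Cr\|\Lambda_ef\|_{L^2}\|f\|_{L^2}.$$
For $y\ge1$ these two inequalities yield $\|\Lambda_ef\|_{L^2}+\|u\|_{H^1_r(\Omega_e)}\le C\|f\|_{H^1_r}$.

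For $0<y<1$, let $v$ be the solution at $x+i$, and let $\chi$ be a cutoff equal to $1$ near $\Gamma$. Then
$$u=\chi v-(H_D-z^2)^{-1}(\rho_0^{-1}L_0-z^2)(\chi v).$$
The source has compact support and $L^2$ norm at most $C\|v\|_{H_r^1}$. So (NT) and the local energy estimate give $\|u\|_{H_r^1(O)}\le C\|f\|_{H^1_r}$, and (12) applies again.

Thus $\Lambda_e:H_r^1\to L^2$ is uniformly bounded. It equals its transpose, so it is also bounded $L^2\to H_r^{-1}$. Interpolation proves the lemma. ∎

**Lemma 11.** For complex $|\tau|\le\tau_0$ and $0<y\le1$, we have $u_y(\tau)\le C\varrho(|\tau|)$.

*Proof.* Put $\widehat G=G(z,0)^{-1}G(z,\tau)$. For $y>0$,
$$F(z,\tau)/F(z,0)=\det\big(\widehat G(I+\tau\Lambda_eV)\big).$$
Write $\equiv$ for equality up to trace norm $O(r^d)$. Since $(I+\tau\Lambda_eV)A(z,0)=A(z,\tau)$, Lemma 4(a) gives
$$(I+\tau\Lambda_e^0V^0)A^0(z,0)\equiv A^0(z,\tau)\qquad(|z-ir|\le r/2).$$
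Both sides are polynomials of fixed degree in $z/r$, so this holds for all $|z|\le4r$. By (5), $\widehat G(I+\tau\Lambda_e^0V^0)\equiv I$.

By the Schwarz lemma in $\tau$, this operator equals $I+\tau Z_0$ with $\|Z_0\|+r^{-d}\|Z_0\|_1\le C$. Hence
$$\widehat G(I+\tau\Lambda_eV)=I+\tau Z_1+\tau\widehat G\Lambda_eV^1,\qquad Z_1=Z_0+\widehat G\Lambda_e^1V^0.\tag{13}$$
Split $\Lambda_e=\Lambda_e^0+\Lambda_e^1$ in the last term. Lemma 4(c) then gives $u_y(\tau)\le C|\tau|^{1/2}$.

Now assume (NT), and put $t=|\tau|$. By Lemma 10, $\widehat G\Lambda_eV^1=Z_2X$, where $Z_2$ is bounded and $X$ is the operator of Lemma 4 for $V$. Let $D=(I-itX)^{-1}$, which is a contraction by (2). Multiplying (13) on the right by $D$ gives $I+\Xi$, where
$$\Xi=\tau Z_1D+(\tau Z_2+it)XD .$$
The standard bound for the regularized determinant [Si] gives
$$\log\Big|\frac{F(z,\tau)}{F(z,0)}\Big|\le\log|\det(I-itX)|+\tfrac12\|\Xi\|_2^2+\operatorname{Re}\operatorname{tr}\Xi.\tag{14}$$
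Since $\Lambda_e^1$ is now bounded, (2) gives
$$\|\Xi\|_2^2\le Ct^2\big(r^d+\ell(\Lambda_e^1)\big)+C\log\det(I+t^2X^*X).$$
By Lemma 4, the first two terms on the right of (14) have integral $O(tr^n)$.

For the third term, $\operatorname{tr}\Xi$ is holomorphic in $\mathcal R\cap\{y>0\}$ and bounded by $Ctr^n/y$. Put $j(y)=\int\varphi(x/r)\operatorname{tr}\Xi(x+iy)\,dx$. The Cauchy–Riemann equations let us move $y$-derivatives onto $\varphi$, so
$$|j^{(k)}(y)|\le Ct\,r^{n+1-k}/y\qquad(k=0,1,2).$$
Taylor's formula at $y=r$, with integral remainder, gives $|j(y)|\le Ctr^n$. ∎

**Proof of Theorem 3.** Apply (8) with $M=1$, together with (7) and the bound on the number of poles. This gives $\sum\psi_1|\operatorname{ord}F|\le Cr^n$ for all $\tau\in\mathcal J$. For $M\le\frac12$ we have $\psi_M\le4\psi_1$. So (8), at $\tau$ and at $0$, gives
$$|u_{-M}(\tau)-3u_M(\tau)+2u_{2M}(\tau)|\le CM\qquad(\tau\in\mathcal J).\tag{15}$$

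Let $K$ be large, put $M=K\varrho(t)$, and suppose first that $M\le\tau_0$. The function $u=u_{-M}+2u_{2M}$ is subharmonic and vanishes at $0$. On the disc $|\tau|\le Kt$ we have $|\tau|\le\tau_0$ and $\varrho(|\tau|)\le M$. So $u\le CM$ there, by (15) and Lemma 11.

Apply Lemma 9, with $\Sigma=\emptyset$ and $\Theta=K$, to $s\mapsto u(ts)$. For some potential $P$,
$$u(\tau)\ge-CM\,\frac{1+P(\tau/t)}{\log K}\qquad(0\le\tau\le t).$$
On this interval Lemma 11 also gives $u_M\le CM/K$. Hence (9) yields
$$r^{-n}N_\tau\big(r;K\varrho(t)\big)\ge(1-\varepsilon)W-C\,\frac{1+P(\tau/t)}{\log K}-\frac Cr ,$$
with $C$ independent of $K$, $t$ and $r$.

Every potential satisfies $\int_0^1P\le2$. By Chebyshev's inequality we can therefore fix $K$ and $r_0$ so that, for $r\ge r_0$, the right side is at least $(1-2\varepsilon)W$ outside a subset of $(0,t]$ of measure at most $\varepsilon t$. This covers all $t\le t_0$, where $K\varrho(t_0)=\tau_0$.

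For $t_0\le t\le\tau_1$, the same conclusion follows from (10) with one large fixed $M$, after increasing $K$ and $r_0$.

Finally, discard the interval $(0,\varepsilon t)$. For the remaining $\tau$ we have $\varrho(t)\le\varrho(\tau)/\varepsilon$. Renaming $K$ and $\varepsilon$ proves the theorem. ∎
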